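# A short proof of the free Rosenthal inequality, with absolute constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Rosenthal inequality for free chaos of Junge, Parcet and Xu. It covers every degree $d$, every $2\le p\le\infty$, and amalgamated free products with non-tracial states. The constant $cd^7$ is replaced by $9$. The proof uses Pythagoras' theorem on the Fock space and one spectral cut. The same method gives their length-reduction formula and their Khintchine inequality, with better constants.

## 1. The result

Let $A$ be the reduced free product of von Neumann algebras $A_1,\dots,A_n$, amalgamated over $B$, and let $E:A\to B$ be its normal faithful conditional expectation. Fix a normal faithful state $\varphi$ on $B$. Let $L_p(A)$ be the Haagerup spaces, and let $D$ be the density of $\phi=\varphi\circ E$.

A *reduced word* of length $d$ and *type* $(k_1,\dots,k_d)$ is a product $a_1\cdots a_d$ with $a_s\in A_{k_s}\cap\ker E$ and $k_s\ne k_{s+1}$. It *begins with* $k_1$ and *ends with* $k_d$. Elements of $B$ are words of length $0$. Freeness means that $E$ vanishes on reduced words of positive length.

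Fix $d\ge1$. Let $W^{ij}_\infty$ be the weak\* closed span of the reduced words of length $d$ that begin with $i$ and end with $j$. For $p<\infty$, let $W_p^{ij}$ be the closure of $D^{1/p}W_\infty^{ij}$ in $L_p(A)$. (One may put the density on the right instead; take adjoints.) Write
$$r(x)=E(xx^*)^{1/2},\qquad c(x)=E(x^*x)^{1/2}.$$

**Theorem 1.** *Let $2\le p\le\infty$ and $x_{ij}\in W_p^{ij}$. Put $x=\sum_{i,j}x_{ij}$, and let $[x]$ be the matrix $(x_{ij})\in L_p(M_n(A))$. Then*
$$\big|\,\|x\|_p-\|[x]\|_p\,\big|\le 3\|r(x)\|_p+3\|c(x)\|_p .\tag{1}$$
*In particular, if $x_k\in W_p^{kk}$ and*
$$S=\Big(\sum_k\|x_k\|_p^p\Big)^{1/p}+\Big\|\Big(\sum_kE(x_k^*x_k)\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_kE(x_kx_k^*)\Big)^{1/2}\Big\|_p ,$$
*with a maximum in the first term when $p=\infty$, then*
$$\tfrac19\,S\le\Big\|\sum_kx_k\Big\|_p\le 3S .\tag{2}$$

Inequality (2) is the case of (1) where $[x]$ is diagonal. Indeed, words of different types are orthogonal for $E$, and $\|r(x)\|_p,\|c(x)\|_p\le\|x\|_p$ because $E$ is contractive on $L_{p/2}$.

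### Previous results

For $d=1$ and $p=\infty$, (2) is Voiculescu's inequality [V], proved with amalgamation by Junge [J].

The general case is the main theorem (Theorem A) of Junge, Parcet and Xu [JPX], who write $x_k=\mathcal Q_k(a_k)$. Their constant is $cd^7$, and $cd^{14}$ for the version with $[x]$. Their proof uses the Ricard–Xu complementation theorem [RX], complex interpolation of intersections of row and column spaces, and an induction from $p/2$ to $p$.

The simplest later proof for general $d$ that I know is that of Mei and Ricard [MR, §3.3], written for finite algebras. It uses the $L_p$-boundedness of the free Hilbert transforms, the noncommutative Khintchine inequality, paraproduct estimates and bilinear interpolation. It also applies to non-homogeneous polynomials, which are not treated here. Its constants are independent of $d$ but unbounded as $p\to\infty$. Combined with [RX], it gives constants independent of $p$ but dependent on $d$.

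Cadilhac and Ricard [CR] treat $d=1$ in symmetric spaces over finite algebras, by means of optimal decompositions in $L_1$. They leave free chaos of higher degree as a problem.

### What is new

The proof below needs no complementation theorem, Khintchine inequality, Hilbert transform, interpolation theorem or induction on $p$. It is complete at the end of Section 4, and its only estimate is Proposition 3. To my knowledge, it is also the first to give constants independent of both $p$ and $d$.

Section 5 is a supplement. It proves Theorem B of [JPX] with absolute constants, and Theorem C with an absolute constant in the upper estimate. For the latter, [JPX] obtained $c^d d!^2$ and conjectured polynomial growth in $d$.

Three ideas are borrowed:

- The splitting of the Fock space is Voiculescu's. The identity in Lemma 2 appears in [JPX], and we prove it again.
- Cutting by a spectral projection of a square function was used by Dirksen and Ricard [DR] for upper Khintchine inequalities.
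- Reading Haagerup norms from singular numbers goes back to Fack and Kosaki [FK].

The new point is to make the cut in the norm $(\int_0^1\mu_t^2\,dt)^{1/2}$. In this norm the discarded part is controlled by orthogonality, so one cut gives both directions of (1). On Haagerup's $L_p$, $p>2$, this norm is a multiple of $\|\cdot\|_p$, so one inequality gives every $p$.

## 2. Preliminaries

In Sections 2 and 3 we drop the state. We assume instead that $A$ has a normal faithful trace $\tau$ that is semifinite on $B$ and satisfies $\tau\circ E=\tau$.

We allow finite rectangular matrices over $A$. They carry the trace $\mathrm{Tr}\otimes\tau$, after padding with zeros, and $E$ acts on them entrywise. We write $\operatorname{col}(y_k)$ for the matrix obtained by stacking $y_1,\dots,y_n$, and $e^\perp=1-e$.

### A norm

Let $\mu_t$ denote the generalized singular numbers [FK]. For $g\ge0$ there is the standard formula
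$$\int_0^1\mu_t(g)\,dt=\|g\|_{L_1+L_\infty}=\sup\{\tau(gf):0\le f\le1,\ \tau(f)\le1\}.$$
Taking $g=y^*y$ and $f=\xi\xi^*$, we obtain
$$N(y):=\Big(\int_0^1\mu_t(y)^2dt\Big)^{1/2}=\|y^*y\|_{L_1+L_\infty}^{1/2}=\sup\{\|y\xi\|_2:\ \|\xi\|_2\le1,\ \|\xi\|_\infty\le1\}.\tag{3}$$
We use three consequences.

**(N1)** $N$ is a norm, $N(y^*)=N(y)\le\|y\|_2$, and $N(y)\le N(z)$ whenever $y^*y\le z^*z$.

**(N2)** $N(\mathcal E(yy^*)^{1/2})\le N(y)$ for every trace-preserving conditional expectation $\mathcal E$, since $\mathcal E$ is contractive on $L_1+L_\infty$. In particular $N(r(y))\le N(y)$ and $N(c(y))\le N(y)$.

**(N3)** Every $\rho\ge0$ has a spectral projection $e$ with
$$\|e\rho\|_\infty\le N(\rho),\qquad \|e^\perp\rho\|_2\le N(\rho).$$
Indeed, take $e=1_{[0,\mu_1(\rho)]}(\rho)$. Then $\mu_1(\rho)\le N(\rho)$ gives the first bound. Since $\tau(e^\perp)\le1$, we may take $\xi=e^\perp$ in (3), which gives the second.

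### Freeness

Let $az$ and $a'z'$ be reduced words with first letters $a$ and $a'$. Then $z^*(a^*a'-E(a^*a'))z'$ is a reduced word of positive length, so
$$E(z^*a^*a'z')=E(z^*E(a^*a')z').$$
Iterating gives two facts. First, $E(u^*u')=0$ if $u,u'$ are reduced words of different types. Second, if $u,u'$ have the same length and the concatenations $uz$, $u'z'$ are reduced, then
$$E(z^*u^*u'z')=E\big(z^*E(u^*u')z'\big).\tag{4}$$

Let $A$ act on $H=L_2(A,\tau)$ by left multiplication. The vectors $z\zeta$, with $z$ a reduced word and $\zeta\in L_2(B)$, span a dense subspace. Vectors of different types are orthogonal. Let $P_k$ be the projection onto the closed span of those for which $z$ begins with $k$. The $P_k$ are mutually orthogonal and commute with $B$. They act entrywise on matrices over $H$.

Let $W^k$ be the weak\* closed span of the reduced words of length $d$ that begin with $k$. It is a $B$-bimodule.

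**Lemma 2.** *If $x\in W^j$ and $y\in W^k$, then $P_j^\perp xy^*P_k^\perp=\delta_{jk}\,E(xy^*)P_k^\perp$.*

*Proof.* By linearity and separate weak\* continuity, we may assume that $x,y$ are reduced words. If $z$ does not begin with $j$ and $z'$ does not begin with $k$, then $x^*z$ and $y^*z'$ are reduced. By (4),
$$\langle z\zeta,\,xy^*z'\zeta'\rangle=\langle z\zeta,\,E(xy^*)z'\zeta'\rangle .$$
Thus $P_j^\perp xy^*P_k^\perp=P_j^\perp E(xy^*)P_k^\perp$. Finally, $E(xy^*)=0$ if $j\ne k$. $\square$

## 3. The estimate

**Proposition 3.** *Let $x_1,\dots,x_n$ be matrices of the same size, with the entries of $x_k$ in $W^k$. Put $x=\sum_kx_k$ and $X=\operatorname{col}(x_k)$. Then*
$$|N(x)-N(X)|\le3N(r(x)).$$

*Proof.* Put $\rho=r(x)$, so that $\rho^2=\sum_kE(x_kx_k^*)$.

*Step 1: Pythagoras.* Let $T_k=P_k^\perp x_k$. By Lemma 2, $T_jT_k^*=0$ for $j\ne k$, and $T_kT_k^*\le E(x_kx_k^*)$. Hence both $\sum_kT_k$ and $\operatorname{col}(T_k)$ have operator norm at most $\|\rho\|_\infty$. Now
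$$x\xi=\sum_kP_kx_k\xi+\sum_kT_k\xi,\qquad X\xi=\operatorname{col}(P_kx_k\xi)+\operatorname{col}(T_k\xi).$$
The first terms on the two right-hand sides have the same norm, because the $P_k$ are mutually orthogonal. So $\big|\|x\xi\|_2-\|X\xi\|_2\big|\le2\|\rho\|_\infty\|\xi\|_2$, and (3) gives
$$|N(x)-N(X)|\le2\|r(x)\|_\infty .\tag{5}$$

*Step 2: the cut.* Choose $e$ for $\rho$ as in (N3). Its entries lie in $B$, so (5) applies to the family $(ex_k)$. With $x'=ex$ and $X'=\operatorname{col}(ex_k)$, it gives
$$|N(x')-N(X')|\le2\|e\rho\|_\infty\le2N(\rho).$$
Since $\tau\circ E=\tau$, the discarded parts satisfy
$$\|x-x'\|_2=\|X-X'\|_2=\|e^\perp\rho\|_2\le N(\rho).$$
By (N1), both $N(x)-N(x')$ and $N(X)-N(X')$ lie in $[0,N(\rho)]$. The result follows. $\square$

Now let $x_{ij}\in W^{ij}_\infty$, or let the $x_{ij}$ be matrices of a common size with such entries. Put $x=\sum x_{ij}$, $x_i=\sum_jx_{ij}$ and $X=\operatorname{col}(x_i)$. Proposition 3 gives
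$$|N(x)-N(X)|\le 3N(r(x)).$$
Next, $X^*$ is the sum over $j$ of the rows $(x_{1j}^*,\dots,x_{nj}^*)$, and the $j$-th row has entries in $W^j$. Stacking these rows gives $[x]^*$, and $r(X^*)=c(x)$. So Proposition 3 also gives
$$|N(X)-N([x])|\le3N(c(x)).$$
Together,
$$\big|N(x)-N([x])\big|\le3N(r(x))+3N(c(x)).\tag{6}$$

Rescaling $\tau$ shows that (6) also holds for each of the norms $(\int_0^s\mu_t^2\,dt)^{1/2}$, $s>0$.

## 4. Proof of Theorem 1

We return to the setting of Section 1. For $p=2$, all four norms in (1) equal $\|x\|_2$. Let $p>2$. We apply (6) in the crossed product in which $L_p(A)$ is defined.

### The crossed product

We recall the standard construction; see [HJX] and [JX, §2]. The modular group $\sigma$ of $\phi$ preserves $B$ and each $A_k$, and commutes with $E$. Let $\widehat B\subset\widehat A_k\subset\widehat A$ be the crossed products by $\sigma$, with implementing unitaries $\lambda_t=D^{it}\in\widehat B$. The formula $E(a\lambda_t)=E(a)\lambda_t$ extends $E$ to a normal faithful conditional expectation $\widehat A\to\widehat B$. It preserves the canonical trace $\tau$, which is semifinite on $\widehat B$.

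The $\widehat A_k$ generate $\widehat A$ and are free over $\widehat B$, as observed in [U]. Indeed, by Kaplansky's theorem, each element of $\widehat A_k\cap\ker E$ is a bounded strong limit of finite sums $\sum a_t\lambda_t$ with $a_t\in A_k\cap\ker E$. An alternating product of such sums is a sum of terms $w\lambda_t$, with $w$ a reduced word of positive length. So $E$ vanishes on it. Thus Section 3 applies to $\widehat A$.

The elements of $L_p(A)$ are $\tau$-measurable operators affiliated with $\widehat A$, and
$$\mu_t(y)=t^{-1/p}\|y\|_p\qquad(y\in L_p(A))$$
by [FK, Lemma 4.8]. For $p=\infty$ this holds because nonzero projections of $A$ have infinite trace. The same is true of matrices over $L_p(A)$. Therefore
$$N(y)=(1-2/p)^{-1/2}\,\|y\|_p .\tag{7}$$

Put $h=D^{1/p}$, with $h=1$ if $p=\infty$. On $L_{p/2}(A)$, the norm of $(L_1+L_\infty)(\widehat A,\tau)$ is likewise a multiple of $\|\cdot\|_{p/2}$. The extension of $E$ to $L_1+L_\infty$ therefore restricts to the usual expectation on $L_{p/2}(A)$: both are continuous, and both send $hah$ to $hE(a)h$ for $a\in A$.

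### Conclusion

By density, we may assume that $x_{ij}=hy_{ij}$ with $y_{ij}\in W_\infty^{ij}$. Put $y=\sum y_{ij}$ and $h_m=\min(h,m)\in\widehat B$. Since $p>2$,
$$\tau(h^2-h_m^2)=\int_0^\infty(t^{-2/p}-m^2)_+\,dt\longrightarrow0 .\tag{8}$$
Apply (6) in $\widehat A$ to the bounded elements $h_my_{ij}$. By (3), the squares of the four norms in (6) are the $(L_1+L_\infty)$-norms of
$$y^*h_m^2y,\qquad [y]^*h_m^2[y],\qquad r(y)h_m^2r(y),\qquad E(y^*h_m^2y).$$
For the third we used $N(r(h_my))=N(h_mr(y))$.

By (8), these converge to the same expressions with $h$ in place of $h_m$. So (6) holds for the $x_{ij}$, and by (7) it is exactly (1). $\square$

**Remark (the notation $\mathcal Q_k$).** In [JPX], the maps $x\mapsto x_{ij}$ are defined on finite sums of words of length $d$ and then used on the closure; $\mathcal Q_k$ is the case $i=j=k$. These maps do extend, with values in $W_p^{ij}$, so (2) covers all of their Theorem A.

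For norm closures this follows from (1), which gives $\|x_{ij}\|_p\le7\|x\|_p$. For the weak\* closure, use the notation of Proposition 3. The operator $T_k^*$ is the part of $x^*$ that sends, for each $l$, words of length $l$ to words of length $l+d$ whose $d$-th letter is in $A_k$. Hence $T_k$ depends weak\* continuously on $x$, and so does $x_k=T_k+P_k(x-\sum_jT_j)$. Taking adjoints handles the last letter.

## 5. Length reduction and the Khintchine inequality

We state Theorems B and C of [JPX] in matrix notation. For a row $u=(u_\alpha)$ and a column $z=(z_\alpha)$, the norm written there as $\|\sum_\alpha|u_\alpha\rangle y_\alpha\langle z_\alpha|\|_p$ is $\|c(u)\operatorname{diag}(y_\alpha)\,r(z)\|_p$. The one-sided brackets translate in the same way. Throughout, $2\le p\le\infty$.

For $d\ge0$, let $V^k$ be the weak\* closed span of the reduced words of length $d$ that do not begin with $k$.

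**Theorem 4.** *Let $a_k$ be a finite row of elements of $L_p(A_k)\cap\ker E$, and let $v_k$ be a column of the same length with entries in $V^k$. Put $a=(a_1,\dots,a_n)$, $v=\operatorname{col}(v_k)$ and $S=\|c(a)v\|_p+\|a\,r(v)\|_p$. Then*
$$\tfrac1{71}S\le\|av\|_p\le24S.$$

This statement and its adjoint are Theorem B of [JPX], where the constant is $cd^2$. A version for non-homogeneous polynomials and finite $p$ is in [MRX].

Next, let $x=D^{1/p}\sum_\alpha g_1(\alpha)\cdots g_d(\alpha)$, where the sum is finite and each product is a reduced word. For $p<\infty$, such elements are dense among the homogeneous polynomials of degree $d$. For $0\le s\le d$, define a row and a column by
$$u_s=\big(D^{1/p}g_1(\alpha)\cdots g_s(\alpha)\big)_\alpha,\qquad z_s=\big(g_{s+1}(\alpha)\cdots g_d(\alpha)\big)_\alpha .$$
Write $g_s=\operatorname{diag}(g_s(\alpha))=\sum_kg_{s,k}$, where $g_{s,k}$ keeps the letters from $A_k$. Put
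$$\Gamma_s=c(u_s)r(z_s),\qquad \Delta_s=\bigoplus_kc(u_{s-1})\,g_{s,k}\,r(z_s),\qquad \Sigma=\sum_{s=0}^d\|\Gamma_s\|_p+\sum_{s=1}^d\|\Delta_s\|_p .$$

**Theorem 5.** $\ \tfrac12\,16^{-d}\,\Sigma\le\|x\|_p\le3\Sigma$.

This is Theorem C of [JPX], where the constant is $c^dd!^2$. In a remark, [JPX] improves the lower constant to a polynomial in $d$ using [RX], and conjectures the same for the upper constant. Theorem 5 proves that conjecture. The case $p=\infty$ was known from [RX].

We first work with bounded elements in the tracial setting of Section 2. The following lemma has the same two steps as Proposition 3.

**Lemma 6.** *Let $a_k$ be a matrix over $A_k$, not necessarily centered, and let $v_k$ be a column over $V^k$ of matching size. Put*
$$X=\operatorname{col}(a_kv_k),\qquad Z=\operatorname{col}(c(a_k)v_k),\qquad \Delta=\bigoplus_ka_kr(v_k).$$
*Then $N(\Delta)\le N(X)$ and $|N(X)-N(Z)|\le3N(\Delta)$.*

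*Proof.* Let $\mathcal E_k$ be the trace-preserving expectation onto $A_k$. We use three identities:
$$P_jv_jv_k^*P_k=\delta_{jk}\,r(v_k)^2P_k,\qquad P_k^\perp a_k^*a_kP_k^\perp=c(a_k)^2P_k^\perp,\qquad \mathcal E_k(v_kv_k^*)=r(v_k)^2 .$$
The first follows from (4) as in Lemma 2, since $w^*z$ is reduced when $z$ begins with $k$ and $w$ does not. For the other two, let $b\in A_k\cap\ker E$. Then $b$ maps $P_k^\perp H$ into $P_kH$, which gives the second. Also $E(bv_kv_k^*)=0$, since $bv_k$ and $v_k$ have different degrees. This gives the third.

By the third identity, $\Delta\Delta^*$ is the conditional expectation of $XX^*$ onto the block diagonal matrices whose $k$-th block has entries in $A_k$. So $N(\Delta)\le N(X)$ by (N2). Taking traces,
$$\|X\|_2^2=\|\Delta\|_2^2=\sum_k\|c(a_k)r(v_k)\|_2^2=\|Z\|_2^2 .\tag{9}$$

*Step 1.* Insert $1=P_k^\perp+P_k$ in front of $v_k$ in both $X\xi$ and $Z\xi$. By the second identity, the two columns containing $P_k^\perp$ have the same norm. By the first, the operators $\operatorname{col}(a_kP_kv_k)$ and $\operatorname{col}(c(a_k)P_kv_k)$ have norms at most
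$$\max_k\|a_kr(v_k)\|_\infty\quad\text{and}\quad\max_k\|c(a_k)r(v_k)\|_\infty$$
respectively. Both are at most $\|\Delta\|_\infty$, since $E$ is contractive. Hence $|N(X)-N(Z)|\le2\|\Delta\|_\infty$.

*Step 2.* Choose $e$ for $\rho=(\Delta\Delta^*)^{1/2}$ as in (N3). Then $e=\bigoplus e_k$, with $e_k$ a matrix over $A_k$. Let $X',Z'$ be obtained by replacing $a_k$ with $e_ka_k$, and $X'',Z''$ by replacing it with $e_k^\perp a_k$. Step 1 and (9) give
$$|N(X')-N(Z')|\le2N(\Delta),\qquad\|X''\|_2=\|Z''\|_2\le N(\Delta).$$
Moreover $|X|^2=|X'|^2+|X''|^2$ and $|Z|^2=|Z'|^2+|Z''|^2$. So both $N(X)-N(X')$ and $N(Z)-N(Z')$ lie in $[0,N(\Delta)]$, and the result follows. $\square$

Suppose now that the $a_k$ are centered and have the same number of rows. Put $a=(a_1,\dots,a_n)$ and $v=\operatorname{col}(v_k)$. Then $c(a)=\bigoplus c(a_k)$, so $Z=c(a)v$. Proposition 3, in degree $d+1$, gives $|N(av)-N(X)|\le 3N(r(av))$, and so $N(X)\le4N(av)$. With Lemma 6 we obtain
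$$N(av)\le N(c(a)v)+3N(r(av))+3N(\Delta),\tag{10}$$
$$N(\Delta)\le4N(av),\qquad N(c(a)v)\le16N(av).\tag{11}$$

**Theorem 4 for the norm $N$.** The row $Y=a\,r(v)$ has degree one, so $[Y]$ is block diagonal. We have $[Y][Y]^*=\Delta\Delta^*$, and $r(Y)=r(av)$ by (4). Also
$$N(c(Y))=N(c(a)r(v))=N\big(r(c(a)v)\big)\le N(c(a)v).$$
Apply (6) to $Y$. In one direction it gives $N(\Delta)\le7N(Y)$, so (10) yields
$$N(av)\le N(c(a)v)+24N(Y).$$
In the other direction, together with (11), it gives $N(Y)\le(4+3+48)N(av)$. Hence $N(c(a)v)+N(Y)\le71N(av)$.

**Theorem 5 for the norm $N$.** Here $D^{1/p}$ is replaced by an element of $B$. Put $X_s=c(u_s)z_s$. Then
$$N(X_0)=N(x),\qquad N(r(X_s))=N(\Gamma_s),\qquad N(X_d)=N(\Gamma_d).$$
For $s\ge 1$, write $X_{s-1}=av$ with $a=c(u_{s-1})g_s$ and $v=z_s$, grouping the indices $\alpha$ according to the algebra that contains $g_s(\alpha)$. By (4), $c(a)=c(u_s)$, so $c(a)v=X_s$. Also $\Delta\Delta^*=\Delta_s\Delta_s^*$. Thus (10) reads
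$$N(X_{s-1})\le N(X_s)+3N(\Gamma_{s-1})+3N(\Delta_s).$$
Summing over $s$ gives the upper estimate. By (11) and (N2),
$$N(\Gamma_s)\le N(X_s)\le16^sN(x),\qquad N(\Delta_s)\le4\cdot16^{s-1}N(x).$$
Summing these gives the lower estimate.

**Passage to $L_p$.** In Theorem 4 we may assume by density that $a=D^{1/p}a^0$, with $a^0$ bounded and centered.

For $p=2$, each term of $S$ equals $\|av\|_2$ and each term of $\Sigma$ equals $\|x\|_2$, by (4) and the trace property.

For $p>2$, apply the inequalities just proved in $\widehat A$, with $h_m$ in place of $h=D^{1/p}$. For every matrix $T$ whose norm occurs in the two statements, $T^*T$ is obtained from $h_m^2$ by multiplying by fixed bounded matrices and applying $E$. By (8) we may let $m\to\infty$, and (7) converts $N$ into $\|\cdot\|_p$. This proves Theorems 4 and 5. $\square$

## References

- **[CR]** L. Cadilhac and É. Ricard, *Sums of free variables in fully symmetric spaces*, arXiv:1911.06180.
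- **[DR]** S. Dirksen and É. Ricard, *Some remarks on noncommutative Khintchine inequalities*, Bull. London Math. Soc. 45 (2013); arXiv:1108.5332.
- **[FK]** T. Fack and H. Kosaki, *Generalized $s$-numbers of $\tau$-measurable operators*, Pacific J. Math. 123 (1986), 269–300.
- **[HJX]** U. Haagerup, M. Junge and Q. Xu, *A reduction method for noncommutative $L_p$-spaces and applications*, Trans. Amer. Math. Soc. 362 (2010); arXiv:0806.3635.
- **[J]** M. Junge, *Embedding of the operator space $OH$ and the logarithmic "little Grothendieck inequality"*, Invent. Math. 161 (2005), 225–286.
- **[JPX]** M. Junge, J. Parcet and Q. Xu, *Rosenthal type inequalities for free chaos*, Ann. Probab. 35 (2007), 1374–1437; arXiv:math/0511732.
- **[JX]** M. Junge and Q. Xu, *Noncommutative Burkholder/Rosenthal inequalities*, Ann. Probab. 31 (2003), 948–995.
- **[MR]** T. Mei and É. Ricard, *Free Hilbert transforms*, Duke Math. J. 166 (2017); arXiv:1605.02125.
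- **[MRX]** T. Mei, É. Ricard and Q. Xu, *A Hörmander–Mikhlin multiplier theory for free groups and amalgamated free products of von Neumann algebras*, arXiv:2103.04368.
- **[RX]** É. Ricard and Q. Xu, *Khintchine type inequalities for reduced free products and applications*, J. Reine Angew. Math. 599 (2006), 27–59.
- **[U]** Y. Ueda, *Amalgamated free product over Cartan subalgebra*, Pacific J. Math. 191 (1999), 359–392.
- **[V]** D. Voiculescu, *A strengthened asymptotic freeness result for random matrices with applications to free entropy*, Internat. Math. Res. Notices 1998, 41–63.
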